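\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\eps}{\varepsilon}

\title[Reduced equations for the $\delta$-constant stratum]{Reduced equations for the $\delta$-constant stratum of a plane curve singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every reduced plane curve singularity, the radical ideal of the $\delta$-constant stratum in the base of a versal deformation is generated by the iterated integrals of $dx$ and $dy$ along the boundary circles of the fibres. For $y^p=x^q$ we bound the number of generators from below in terms of the free Lie algebra on two letters, and find that it grows at least exponentially with the multiplicity. It follows that the Pfaffian ideals which define the Severi strata are not radical in general, which answers a question of Cadman, Mond and van Straten.
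\end{abstract}

\maketitle

\section{Introduction}

The $\delta$-constant stratum is the local model for families of plane curves of fixed geometric genus. Let $(C,0)\subset(\C^2,0)$ be a reduced curve with $r$ branches, delta invariant $\delta$ and Milnor number $\mu=2\delta-r+1$. Let $C_\lambda$, $\lambda\in\Lambda$, be the fibres of a good representative of a versal deformation. The Severi strata are the analytic sets
\[
D(k)=\Big\{\lambda\in\Lambda:\ \sum_{z\in C_\lambda}\delta(C_\lambda,z)\ge k\Big\},
\]
and the smallest of them, $\Delta=D(\delta)$, is the $\delta$-constant stratum. Its normalisation is smooth and its tangent cone is supported on the conductor ideal \cite{Te,DH}. When $C$ is irreducible, it is Lagrangian for the symplectic form $\Omega$ of Givental and Varchenko on the $\mu$-dimensional base \cite{GV}, and for $A_{2k}$ it is the open swallowtail \cite{Gi}. We refer to \cite[Chapter II]{GLS} for the general theory.

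Much less is known about its equations. For irreducible $C$, Cadman, Mond and van Straten \cite{CMS} take a basis $\chi_1,\dots,\chi_\mu$ of the vector fields tangent to the discriminant, which is a free divisor. They prove that $D(k)$ is the zero set of the ideal
\begin{equation}\label{eq:pf}
\Pf_k=\big(\text{Pfaffians of size $2\delta-2k+2$ of the matrix }(\Omega(\chi_i,\chi_j))\big),
\end{equation}
and they leave open whether these ideals are radical. In particular, one would like to know whether the entries of this matrix generate the ideal $I(\Delta)$ of all functions vanishing on $\Delta$ and, if they do not, which functions do.

In this paper, we solve this problem by means of Chen's iterated integrals \cite{Ch} along the boundary circles $\gamma_1(\lambda),\dots,\gamma_r(\lambda)$ of $C_\lambda$.

\begin{example}
For the node, with versal deformation $xy=\lambda$, the period $\int_{\gamma_1}y\,dx=2\pi i\lambda$ is a reduced equation of $\Delta$.

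For the cusp, with versal deformation $y^2=x^3+ux+v$, the only boundary circle is null-homologous, so all of its periods vanish. Put $x=\xi^2$ and $y=\xi^3(1+u\xi^{-4}+v\xi^{-6})^{1/2}$. Expanding in powers of $\xi$ gives
\[
\frac1{2\pi i}\int_{\gamma_1}\Big(\int y\,dx\Big)\,xy\,dx=-\frac4{105}\,(4u^3+27v^2).
\]
The reduced equation of $\Delta$ is now a double integral.
\end{example}

Our main result, Theorem \ref{main}, is that for every reduced plane curve singularity, irreducible or not,
\begin{equation}\label{eq:main}
I(\Delta)=\Big(\int_{\gamma_i(\lambda)}dz_1\cdots dz_n\ :\ 1\le i\le r,\ n\ge1,\ z_j\in\{x,y\}\Big).
\end{equation}
It is well known that iterated integrals detect whether a loop is contractible in a curve (see \cite{Ch} and Brudnyi's work on universal centres \cite{Br}). The point of \eqref{eq:main} is that they generate a radical ideal.

The entries of the matrix in \eqref{eq:pf} are double integrals of holomorphic forms, and these are seldom enough. For $y^p=x^q$, with $p<q$ coprime, we show that $\Pf_\delta$ is not radical as soon as $(p-2)(q-3)>6$. This includes $y^3=x^{10}$, $y^4=x^7$ and all cases with $p\ge5$. Moreover, $I(\Delta)$ needs at least $(1-o(1))2^{p+1}/(p+1)$ generators, so no system of equations of size polynomial in $\mu$ can give the reduced structure (Theorem \ref{count}). We also show that $\Pf_k$ can fail to be radical for $k<\delta$, although we do not determine the reduced equations of these larger strata.

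We deduce \eqref{eq:main} from a description of all relations between the Puiseux coefficients at infinity of polynomial curves. This rests on a vanishing theorem for a relative de Rham complex, proved by induction on the order of contact with a line, in the manner of the Caporaso--Harris recursion \cite{CH}. The cohomology in degree zero is a ring of the kind considered by Givental \cite{Gi} and Ishikawa \cite{Is}, who generate it by integrals for maps of corank one. It is also analogous to the ring of quasi-invariants of Sergeev and Veselov \cite{SV}.

\section{Iterated integrals in families of curves}

\subsection{The signature ideal}
Given a path $\gamma\colon[0,1]\to\C^2$ and $1$-forms with $\gamma^*\omega_j=f_j(s)\,ds$, we set
\[
\int_\gamma\omega_1\cdots\omega_n=\int_{0\le s_1\le\dots\le s_n\le1}f_1(s_1)\cdots f_n(s_n)\,ds_1\cdots ds_n.
\]
If $\alpha$ is a word in two letters $\sx,\sy$, we define $\int_\gamma\alpha$ by reading them as $dx,dy$. The empty word gives $1$. The \textbf{signature} of $\gamma$ is the noncommutative series $\Sig(\gamma)=\sum_\alpha(\int_\gamma\alpha)\,\alpha$.

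We use three standard facts \cite{Ch}. The signature is multiplicative under concatenation of paths. It is invariant under homotopies with fixed ends inside a Riemann surface mapped holomorphically to $\C^2$. Finally, $\int_\gamma\alpha\cdot\int_\gamma\beta=\int_\gamma\alpha*\beta$, where $*$ is the shuffle product, which has the empty word as unit and satisfies
\[
\alpha\sz*\beta\sz'=(\alpha*\beta\sz')\sz+(\alpha\sz*\beta)\sz',\qquad \sz,\sz'\in\{\sx,\sy\}.
\]

Let $F(x,y,\lambda)=0$ be a deformation of $(C,0)$ over a smooth germ $(T,0)$, and let $\gamma_i$ be a small positive loop around the origin in the $i$-th branch. The family is a submersion along $\gamma_i$. Hence $\gamma_i$ extends to a continuous family of loops $\gamma_i(\lambda)$ in the smooth parts of the fibres, with base points holomorphic in $\lambda$. By cutting the loops into arcs which lie in product charts, we see that the coefficients of $\Sig(\gamma_i(\lambda))$ are holomorphic.

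\begin{definition}
The \textbf{signature ideal} $J(F)\subset\cO_{T,0}$ is generated by the functions $\int_{\gamma_i(\lambda)}\alpha$, with $1\le i\le r$ and $\alpha$ a nonempty word.
\end{definition}

Other choices of loops conjugate the signatures by invertible series with holomorphic coefficients, so they give the same ideal. It is also clear that $J(F)$ commutes with base change.

\begin{lemma}\label{invariance}
The ideal $J(F)$ contains $\int_{\gamma_i(\lambda)}\omega_1\cdots\omega_n$ for all $n\ge1$ and all $\omega_j\in\cO_{\C^2\times T,0}\,dx+\cO_{\C^2\times T,0}\,dy$. In particular, it only depends on the isomorphism class of the deformation.
\end{lemma}

\begin{proof}
Along a path, $x$ and $y$ are the sums of their initial values and the integrals of $dx$ and $dy$. The case of forms which are polynomial in $x,y$ therefore follows from the shuffle formula, by induction on $n$. In general, we take the loops small and expand the forms in Taylor series. Ideals of $\cO_{T,0}$ are closed under uniform convergence on a fixed neighbourhood of $0$, so the result follows.
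\end{proof}

\begin{theorem}\label{main}
Let $F$ be a versal deformation of a reduced plane curve singularity, with $\delta$-constant stratum $\Delta$. Then $I(\Delta)=J(F)$.
\end{theorem}

We shall reduce this theorem to an algebraic statement about polynomial curves.

\subsection{Polynomial curves}
Fix coprime integers $2\le p<q$ and put $N=p+q$. Let $P$ be the affine space of pairs
\[
x=t^p+a_2t^{p-2}+\dots+a_p,\qquad y=t^q+b_1t^{q-1}+\dots+b_q,
\]
and let $A$ be its coordinate ring. The series $\xi=x^{1/p}=t+\cdots$ is a parameter at infinity, so $A((t^{-1}))=A((\xi^{-1}))$ and we can write
\begin{equation}\label{eq:puiseux}
x=\xi^p,\qquad y=\xi^q+\sum_{k\ge1}c_k\,\xi^{q-k}.
\end{equation}
Let $S=\C[c_1,c_2,\dots]$ be a polynomial ring, let $\rho\colon S\to A$ be the homomorphism given by this expansion, and let $I=\ker\rho$. We give weight $1$ to $t$ and $\xi$, and weight $k$ to $a_k,b_k,c_k$. Then $I$ is a homogeneous prime ideal.

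We can also read \eqref{eq:puiseux} as defining $x,y\in S((\xi^{-1}))$. For $\omega=\sum f_j\xi^j\,d\xi$, we put $\Res\omega=f_{-1}$ and $\int\omega=\sum_{j\ne-1}f_j\xi^{j+1}/(j+1)$.

\begin{definition}
We define $e_\alpha\in S((\xi^{-1}))$ and the \textbf{iterated residues} $r_\alpha\in S$ by
\[
e_\emptyset=1,\qquad e_{\alpha\sz}=\int e_\alpha\,dz,\qquad r_{\alpha\sz}=\Res e_\alpha\,dz,
\]
where $(\sz,z)$ is $(\sx,x)$ or $(\sy,y)$, and we extend this notation linearly in $\alpha$. We denote by $J\subset S$ the ideal generated by all the $r_\alpha$.
\end{definition}

If $\sx,\sy$ have weights $p,q$, then $e_\alpha$ and $r_\alpha$ are homogeneous of weight $\wt\alpha$. A polynomial form in $t$ has no residue and its primitives are polynomials. By induction, $\rho(e_\alpha)\in A[t]$ and $J\subset I$.

\begin{theorem}\label{algebraic}
We have $I=J$.
\end{theorem}

This theorem is proved in \S\ref{sec:gen}. There we shall need a formal version of the shuffle formula. Let $J_{<n}$ be the ideal generated by the $r_\alpha$ of weight less than $n$.

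\begin{lemma}\label{shuffle}
Let $\alpha,\beta$ be words of total weight $m$.
\begin{enumerate}
\item If $m<n$, then $e_\alpha e_\beta-e_{\alpha*\beta}$ is congruent modulo $J_{<n}$ to an $S$-linear combination of series $e_\gamma$ with $\wt\gamma<m$.
\item If $m=n$ and $\alpha,\beta$ are nonempty, then $r_{\alpha*\beta}\in J_{<n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work modulo $J_{<n}$ and use induction on $m\le n$. We can assume that $\alpha=\alpha'\sz$ and $\beta=\beta'\sz'$ are nonempty. Then
\[
d(e_\alpha e_\beta)=e_{\alpha'}e_\beta\,dz+e_\alpha e_{\beta'}\,dz'=e_{\alpha'*\beta}\,dz+e_{\alpha*\beta'}\,dz'+dE,
\]
where $E$ is an $S$-linear combination of series $e_\gamma$ with $\wt\gamma<m$. Taking residues gives (2), and integrating gives (1).
\end{proof}

\subsection{From polynomial curves to versal deformations}
Let $T_{p,q}$ be the affine space of equations
\[
F=y^p-x^q+\sum_{ip+jq<pq}\lambda_{ij}x^iy^j.
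\]
Let $I'\subset I$ be the ideal generated by the elements $\Res x^{a-1}y^b\,dx$ with $a\ge1$ and $1\le b\le p$. Note that their weights $ap+bq$ are pairwise distinct.

\begin{lemma}\label{implicit}
There is a graded isomorphism $\C[T_{p,q}]\cong S/I'$, under which $\bar I=I/I'$ is the ideal of the closure of the set of curves parametrised by points of $P$.
\end{lemma}

\begin{proof}
Let $F$ be a point of $T_{p,q}$ over any $\C$-algebra. By Hensel's lemma, $F(\xi^p,y)$ has a unique root $y(\xi)$ of the form \eqref{eq:puiseux}. Since $p,q$ are coprime, its conjugates have invertible differences, so $F=\prod_{\zeta^p=1}(y-y(\zeta\xi))$.

Conversely, given a series $y(\xi)$, this product lies in $T_{p,q}$ if and only if its coefficients are polynomials in $x$. Equivalently, the power sums $\sum_\zeta y(\zeta\xi)^b$, $1\le b\le p$, are polynomials in $x$, which is the vanishing of $I'$. The last assertion follows from the definition of $I$.
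\end{proof}

Fix $\lambda_0\in T_{p,q}$. For $\lambda$ near $\lambda_0$ and a fixed large $R$, the series \eqref{eq:puiseux} converges on $|\xi|\ge R$ and parametrises the part $|x|\ge R^p$ of the affine curve $C_\lambda$, which is smooth. Let $\gamma_\infty(\lambda)$ be the loop $|\xi|=R$, based at $\xi=R$.

\begin{lemma}\label{infinity}
The functions $\int_{\gamma_\infty(\lambda)}\alpha$, $\alpha\ne\emptyset$, generate the ideal $J\cO_{T_{p,q},\lambda_0}$.
\end{lemma}

\begin{proof}
Assume that the integrals and the residues of the words of length less than $n$ generate the same ideal $\mathfrak a$. We compute in the Artinian quotients of $\cO_{T_{p,q},\lambda_0}/\mathfrak a$. In lengths less than $n$, the series $U=\sum e_\alpha\alpha$ satisfies $dU=U(\sx\,dx+\sy\,dy)$. In these lengths, the signature of a path from $R$ to $\xi$ is therefore $U(R)^{-1}U(\xi)$. One more integration gives $\int_{\gamma_\infty}\alpha\equiv2\pi i\,r_\alpha$ modulo $\mathfrak a$ for $\alpha$ of length $n$, and we conclude by induction.
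\end{proof}

We now place the given singularity on a rational curve, a device also used in \cite{FGS}.

\begin{lemma}\label{globalise}
For every reduced germ $(C,0)$ there are $p,q$ and a curve $\Gamma\in T_{p,q}$, parametrised by a point of $P$, such that $(\Gamma,0)\cong(C,0)$ and the other singular points of $\Gamma$ are nodes. Moreover, we can assume that the map from $(T_{p,q},\Gamma)$ to the product of the miniversal bases of the singular points of $\Gamma$ is a submersion.
\end{lemma}

\begin{proof}
Parametrise the branches of $C$ by germs at distinct points $t_1,\dots,t_r\in\C$. This multigerm is $n$-determined for some $n$. Let $M=\prod(t-t_i)^{n+1}$, and let $x_*,y_*$ be the polynomials of degree less than $\deg M$ with the same $n$-jets. Put $x=x_*+Mu$ and $y=y_*+Mv$, where $u,v$ are general monic polynomials such that the degrees $p<q$ of $x,y$ are large and coprime.

The $1$-jets of $(x,y)$ at any three points other than the $t_i$ can be prescribed freely. A dimension count then shows that only the $t_i$ are mapped to the origin, and that the other singular points of the image $\Gamma$ are nodes. After a translation of $t$, we have $(x,y)\in P$.

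It remains to show that the polynomials of weight less than $pq$ span $\C[\Gamma]/(F_x,F_y)$, where $F$ is the equation of $\Gamma$. The monomials $x^iy^j$ with $j<p$ are a basis of $\C[\Gamma]\subset\C[t]$, and their degrees $ip+jq$ in $t$ are distinct. Hence
\begin{equation}\label{eq:delta}
\dim_\C\C[t]/\C[\Gamma]=(p-1)(q-1)/2.
\end{equation}
Since $\Gamma$ is Gorenstein, its conductor is $g\,\C[t]$ with $\deg g=(p-1)(q-1)$. At a node, the conductor equals $(F_x,F_y)$. Thus $(F_x,F_y)$ contains $g\prod(t-t_i)^{n_0}\C[t]$, for some $n_0$ which only depends on $(C,0)$. If $p+q>rn_0$, division by this polynomial shows that every class in $\C[\Gamma]/(F_x,F_y)$ has a representative of degree less than $pq$ in $t$. Such a representative is a combination of monomials of weight less than $pq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{algebraic}]
We can assume that $F$ is miniversal, with base $\Lambda$. For $\lambda\in\Delta$, the normalisation of $C_\lambda$ has $r$ boundary circles, no closed components and Euler characteristic $1-\mu+2\delta=r$. It is therefore a union of $r$ discs, and $J(F)\subset I(\Delta)$.

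For the converse, take $\Gamma$ as in Lemma \ref{globalise}. Let $(\pi,\pi')\colon(T_{p,q},\Gamma)\to\Lambda\times\Lambda'$ be the submersion, where $\Lambda'$ is the product of the bases of the nodes. Let $\varphi\in I(\Delta)$.

By \eqref{eq:delta}, all curves parametrised by points of $P$ have the same total delta invariant. By semicontinuity, those near $\Gamma$ are $\delta$-constant at each singular point of $\Gamma$. So $\varphi\circ\pi$ vanishes at these curves. They form a dense constructible subset of $V(\bar I)$, and $\bar I$ is prime, so the Nullstellensatz gives $\varphi\circ\pi\in\bar I\cO_{T_{p,q},\Gamma}$. By Theorem \ref{algebraic} and Lemma \ref{infinity}, this ideal is generated by the coefficients of $\Sig(\gamma_\infty)-1$.

The smooth part of $\Gamma$ is a punctured affine line. In it, $\gamma_\infty$ is homotopic to a product of conjugates of small loops around the punctures. The homotopy has compact image, so it persists in nearby fibres. By multiplicativity of the signature and Lemma \ref{invariance}, $\varphi\circ\pi$ lies in the ideal generated by $\pi^*J(F)$ and by the pullbacks of the signature ideals of the nodes. The latter vanish where $\pi'=0$. Restricting to a section of $(\pi,\pi')$ over $\Lambda\times\{0\}$, we obtain $\varphi\in J(F)$.
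\end{proof}

\section{A de Rham complex for pointed curves}

For $0\le i\le p-1$, let $R_i$ be the coordinate ring of the affine space of pairs of monic polynomials $x(s),y(s)$ of degrees $p,q$ such that $s^i$ divides $x'$. We put
\[
X=x'/s^i,\qquad Y=y',\qquad m=\deg X=p-1-i.
\]
A subscript $0$ on a polynomial denotes its value at $s=0$, so that $R_{i+1}=R_i/(X_0)$ for $i<p-1$. The coefficients $c_k\in R_i$ and the weights are defined as before. In particular, $X_0$ and $Y_0$ have weights $m$ and $q-1$. If we apply a derivation $\partial$ to the coefficients in \eqref{eq:puiseux}, we get
\begin{equation}\label{eq:variation}
x'\,\partial y-y'\,\partial x=x'\sum_{k\ge1}(\partial c_k)\,\xi^{q-k}.
\end{equation}

\begin{definition}
Let $\eps$ be an exterior variable of degree $1$ and weight $0$, with $d\eps=0$. We define the algebras
\[
K_i=\frac{\Omega^\bullet_{R_i}}{(dx_0,dy_0,dc_1,dc_2,\dots)},\qquad
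L_i=\frac{K_i[\eps]}{(dX_0-(i+1)X_0\eps,\ dY_0-Y_0\eps)}.
\]
Both ideals are stable under $d$. We write $L_i(\nu)$ for the complex $(L_i,d+\nu\eps)$.
\end{definition}

We denote by $H_E(z)$ the Hilbert series of a space $E$ graded by weight, and we put
\[
(z)_n=\prod_{j=1}^n(1-z^j),\qquad \kappa=\frac1{(1-z^p)(1-z^q)\,(z)_{q-1}}.
\]

\begin{theorem}\label{vanishing}
For $\nu>0$, the complexes $K_i$ and $L_i(\nu)$ have no cohomology in positive degrees. The Hilbert series of $H^0(K_i)$ and $H^0(L_i(\nu))$ are, respectively,
\[
\kappa\sum_{j=0}^m\frac{z^{jq}}{(z)_j}\qquad\text{and}\qquad\kappa\,\frac{z^{m(q-1)}}{(z)_m}.
\]
\end{theorem}

Before the proof, we identify the terms of these complexes. Since the relations have degree one, $K_i^k=\bigwedge^kK_i^1$ and $L_i^k=\bigwedge^kL_i^1$. Let $M_i=R_i[s]/(X,Y)$.

\begin{lemma}\label{degreeone}
There are isomorphisms of $R_i$-modules $K_i^1\cong M_i\cong L_i^1$. Under them, $K_i^1\to L_i^1$ is multiplication by $-s$, and $L_i^1\to L_{i+1}^1$ is the natural projection.
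\end{lemma}

\begin{proof}
Let $E$ be any $R_i$-module. Through the pairing $f\mapsto\Res f\phi\,ds$, a linear map $M_i\to E$ is the same as a series
\begin{equation}\label{eq:phi}
\phi\in s^{-1}E[[s^{-1}]]\quad\text{with}\quad X\phi,\ Y\phi\in E[s].
\end{equation}

A linear map $K_i^1\to E$ is a derivation $\partial\colon R_i\to E$ which kills $x_0$, $y_0$ and all $c_k$. The first two conditions mean that $\partial x=s^{i+1}u$ and $\partial y=sv$, where $u,v\in E[s]$, $\deg u<\deg X$ and $\deg v<\deg Y$. By \eqref{eq:variation}, the others mean that $Xv=Yu$. So $\partial\mapsto\phi=u/X=v/Y$ is a bijection onto the series \eqref{eq:phi}.

We have $\partial X_0=(i+1)u_0$ and $\partial Y_0=v_0$. Hence a linear map $L_i^1\to E$ is given by $\partial$ together with an element $e\in E$ such that $u_0=X_0e$ and $v_0=Y_0e$. These equations say that $\phi_1=(e-\phi)/s$ satisfies \eqref{eq:phi}. Conversely, any such $\phi_1$ determines $e=\Res\phi_1\,ds$ and $\phi=e-s\phi_1$.

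Both bijections are natural in $E$, which gives the isomorphisms. The first map is as stated because $\Res f\phi\,ds=-\Res sf\phi_1\,ds$. The second one is as stated because $\phi=\partial x/(sx')$ does not depend on $i$.
\end{proof}

Let $Z_{i,k}$ be the scheme of triples $(x,y,h)$, where $(x,y)$ is as above and $h$ is a monic polynomial of degree $k$ dividing $X$ and $Y$. We write $X=h\tilde X$ and $Y=h\tilde Y$. If $k>m$, then $Z_{i,k}$ is empty. Otherwise it is an affine space, with coordinates $x_0$, $y_0$ and the non-leading coefficients of $h,\tilde X,\tilde Y$.

\begin{lemma}[cf.\ \cite{LT}]\label{exterior}
Let $s_1,\dots,s_k$ be the roots of $h$. There is an isomorphism
\[
\textstyle\bigwedge^kM_i\longrightarrow\C[Z_{i,k}],\qquad f_1\wedge\dots\wedge f_k\longmapsto\det(f_a(s_b))/\det(s_b^{a-1}).
\]
\end{lemma}

\begin{proof}
The formula identifies $\bigwedge^kR_i[s]$ with the ring of symmetric polynomials in the $s_b$. It sends $f_1\wedge\dots\wedge f_k$ to the determinant of the coefficients of the remainders of the $f_a$ modulo $h$. The kernel of $\bigwedge^kR_i[s]\to\bigwedge^kM_i$ is spanned by the products with $f_1\in(X,Y)$. It is stable under multiplication by power sums, so it is an ideal. This ideal is contained in the one generated by the coefficients of the remainders of $X$ and $Y$. It also contains these coefficients, as we see by taking $f_1\in\{X,Y\}$ and $f_2,\dots,f_k$ among $1,s,\dots,s^{k-1}$.
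\end{proof}

For $k\le m$ we have thus identified both $K_i^k$ and $L_i^k$ with a polynomial ring in which
\begin{equation}\label{eq:factor}
X_0=h_0\tilde X_0,\qquad Y_0=h_0\tilde Y_0,
\end{equation}
where $h_0,\tilde X_0,\tilde Y_0$ are nonzero and pairwise coprime. In particular, multiplication by $X_0$ is injective on $L_i$. The map $K_i^k\to L_i^k$ is multiplication by $h_0=\prod(-s_b)$, so it is also injective. The map $L_i^k\to L_{i+1}^k$ is restriction to $Z_{i+1,k}$, so it is surjective with kernel $(\tilde X_0)$.

\begin{proof}[Proof of Theorem \ref{vanishing}]
We use induction on $m$. If $m=0$, both complexes reduce to $R_{p-1}$ in degree zero, whose Hilbert series is $\kappa$.

Let $m>0$. We claim that there are exact sequences of complexes
\begin{gather}
0\to L_i(\nu+i+1)\xrightarrow{X_0}L_i(\nu)\to L_i(\nu)/(X_0)\to0,\label{eq:s1}\\
0\to L_{i+1}(\nu+1)\xrightarrow{Y_0}L_i(\nu)/(X_0)\to L_i(\nu)/(X_0,Y_0)\to0,\label{eq:s2}\\
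0\to L_i(i+1)\xrightarrow{X_0}K_i\to K_{i+1}\to0.\label{eq:s3}
\end{gather}
The maps commute with the differentials by the defining relations of $L_i$. We have seen that \eqref{eq:s1} is exact. By \eqref{eq:factor}, the annihilator of $Y_0$ in $L_i^k/(X_0)$ is $(\tilde X_0)$, which gives \eqref{eq:s2}. Finally, $K_i\subset L_i$ and $L_i=K_i+\eps K_i$. Hence $X_0L_i=X_0K_i+dX_0\,K_i$, which is the kernel of $K_i\to K_{i+1}$. This gives \eqref{eq:s3}.

We have $L_i/(X_0,Y_0)=\big(K_i/(X_0,Y_0,dX_0,dY_0)\big)[\eps]$, with no relation on $\eps$. On this algebra, the anticommutator of $\partial/\partial\eps$ and $d+\nu\eps$ is multiplication by $\nu\ne0$. So the last complex in \eqref{eq:s2} is acyclic. By induction, $L_i(\nu)/(X_0)$ has no cohomology in positive degrees.

It now follows from \eqref{eq:s1} that
\[
X_0\colon H^k(L_i(\nu+i+1))\longrightarrow H^k(L_i(\nu))
\]
is surjective for all $k\ge1$ and $\nu>0$. This map raises weights by $m>0$, and all weights in $L_i$ are nonnegative. Iterating, we get $H^k(L_i(\nu))=0$. Then \eqref{eq:s3} and the induction hypothesis give $H^k(K_i)=0$.

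The complexes are finite dimensional in each weight, so the required Hilbert series are their graded Euler characteristics $\chi$. The three sequences give
\[
(1-z^m)\chi(L_i)=z^{q-1}\chi(L_{i+1}),\qquad\chi(K_i)=\chi(K_{i+1})+z^m\chi(L_i),
\]
and the formulas follow.
\end{proof}

\section{Generators for the ideal of relations}\label{sec:gen}

The map $(x,y,t)\mapsto(x(t+s),y(t+s))$ identifies $R_0$ with $A[t]$, the ring of functions on $P\times\C$. It preserves the $c_k$ and takes $x_0,y_0,X_0,Y_0$ to $x(t),y(t),x'(t),y'(t)$. We write $K=K_0$ and $L=L_0$. Thus $K=\Omega^\bullet_{A[t]}/(dx,dy,dc_1,dc_2,\dots)$, where $dx$ and $dy$ are total differentials.

\begin{definition}
We define the graded rings
\[
W=H^0(K)\subset A[t],\qquad Q=W\cap A.
\]
\end{definition}

The variety $Z=Z_{0,1}$ consists of the points $(x,y,t)$ together with a common root $\sigma$ of $x'$ and $y'$. Such a root defines a tangent vector $v_\sigma$ to $P$ and a tangent vector $\tilde v_\sigma$ to $P\times\C$, by
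\[
v_\sigma(x)=\frac{x'}{t-\sigma},\qquad v_\sigma(y)=\frac{y'}{t-\sigma},\qquad\tilde v_\sigma=\frac\partial{\partial t}+(\sigma-t)v_\sigma.
\]
By \eqref{eq:variation}, $v_\sigma(c_k)=0$. In the proof of Lemma \ref{degreeone}, $\tilde v_\sigma$ is the derivation with $\phi=1/(s-\sigma+t)$, which corresponds to evaluation at $s=\sigma-t$. So Lemmas \ref{degreeone} and \ref{exterior} give the following:
\begin{enumerate}
\item[(a)] the map $\omega\mapsto\omega(\tilde v_\sigma)$ is an isomorphism $K^1\to\C[Z]$;
\item[(b)] a $2$-form is zero in $K^2$ if and only if it vanishes on all pairs $(\tilde v_\sigma,\tilde v_\tau)$, where $\sigma\ne\tau$ are common roots of $x'$ and $y'$.
\end{enumerate}
In particular, $Q$ consists of the functions killed by all $v_\sigma$, and $\rho(S)\subset Q$.

From now on, we write the expansion of any series as $G=\sum_{k\in\mathbb Z}G_k\xi^{k-N}$. Since $\tilde v_\sigma$ kills $\xi$, we have
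\begin{equation}\label{eq:expand}
\tilde v_\sigma(w)=(\sigma-t)\sum_kv_\sigma(w_k)\,\xi^{k-N},\qquad w\in A[t].
\end{equation}
The left hand side is a polynomial in $t$, so it is zero if it is $O(t^{-1})$. We deduce:
\begin{enumerate}
\item[(c)] if $w\in A[t]$ and $w_k\in Q$ for all $k\ge1$, then $w\in W$.
\end{enumerate}

\begin{proposition}\label{W}
The $Q$-module $W$ is generated by the polynomials $\rho(e_\alpha)$.
\end{proposition}

\begin{proof}
These polynomials lie in $W$ by (c). Let $w\in W$ be homogeneous, and write
\begin{equation}\label{eq:dw}
dw=a\,dx+b\,dy+\sum h_k\,dc_k,\qquad a,b,h_k\in A[t].
\end{equation}
Contracting with $\partial/\partial t$, we get $w'=ax'+by'$. We show that $a$ and $b$ can be taken in $W$ in this last equation.

If we differentiate \eqref{eq:dw} and contract with $\partial/\partial t$, we obtain $x'\,da+y'\,db=0$ in $K^1$. By \eqref{eq:factor}, there is $\eta\in\C[Z]$ with $da=\tilde Y_0\eta$ and $db=-\tilde X_0\eta$ in $K^1$. Regarding $\eta$ as an element of $L^1$, we get
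\[
da=y'\eta,\qquad db=-x'\eta\qquad\text{in }L^1.
\]
Then $x'(d+\eps)\eta=d(x'\eta)=0$, so $\eta$ is closed in $L(1)$. By Theorem \ref{vanishing}, $\eta=(d+\eps)f$ for some $f\in A[t]$. Thus $a-y'f$ and $b+x'f$ are closed in $L$, and hence in $K$. We replace $a,b$ by these elements of $W$.

Taking homogeneous components, we can assume that $a$ and $b$ have smaller weight than $w$. By induction, $a=\sum a_\alpha\rho(e_\alpha)$ and $b=\sum b_\alpha\rho(e_\alpha)$, with $a_\alpha,b_\alpha\in Q$. The element $w-\sum a_\alpha\rho(e_{\alpha\sx})-\sum b_\alpha\rho(e_{\alpha\sy})$ of $W$ does not depend on $t$, so it lies in $Q$.
\end{proof}

\begin{proposition}\label{Q}
We have $Q=\rho(S)$.
\end{proposition}

The proof uses a description of the linear relations between the $dc_k$.

\begin{lemma}\label{conormal}
Fix a point of $P$, and let $D$ be the greatest common divisor of $x'$ and $y'$, of degree $e$. For $G\in\C((\xi^{-1}))$, the covector $\sum_{k\ge1}G_k\,dc_k$ is zero if and only if $DG$ is a polynomial in $t$ up to $O(t^{e-N})$.
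\end{lemma}

\begin{proof}
For a tangent vector $\partial$ to $P$, equation \eqref{eq:variation} gives
\[
\Res G\,(x'\partial y-y'\partial x)\,dt=p\sum_{k\ge1}G_k\,\partial c_k.
\]
Here $\deg\partial x\le p-2$ and $\deg\partial y\le q-1$. The map $\partial\mapsto x'\partial y-y'\partial x$ has a source of dimension $N-1$ and a kernel of dimension $e$. So its image consists of all multiples of $D$ of degree at most $N-2$, and the statement follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Q}]
Let $\psi\in Q$ be homogeneous of weight $n>0$. If we write \eqref{eq:dw} for $\psi$, then $ax'+by'=0$. So $a\,dx+b\,dy$ is a multiple of $x'dy-y'dx$, which lies in $\sum A[t]\,dc_k$ by \eqref{eq:variation}. Setting $t=0$, we obtain a finite sum
\[
d\psi=\sum_{k\ge1}h_k\,dc_k,\qquad h_k\in A.
\]
It is enough to show that the $h_k$ can be taken in $Q$. Indeed, we can then take them homogeneous, and the Euler identity $n\psi=\sum kc_kh_k$ concludes the proof by induction on $n$.

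Contracting $\sum dh_k\wedge dc_k=0$ with $v_\sigma$, we get $\sum v_\sigma(h_k)\,dc_k=0$. At a general point of $Z$ we have $D=t-\sigma$. By Lemma \ref{conormal},
\[
(\sigma-t)\sum_{k\ge1}v_\sigma(h_k)\,\xi^{k-N}=u+O(t^{1-N}),
\]
where $u\in\C[Z]$ is the polynomial part of the left hand side. By (a), there is $\omega\in\Omega^1_{A[t]}$ with $\omega(\tilde v_\sigma)=u$.

We claim that $d\omega=0$ in $K^2$. Write $\omega\equiv\sum\omega_k\xi^{k-N}$ modulo $d\xi$, with $\omega_k\in\Omega^1_A$. Evaluating on $\tilde v_\sigma$ shows that $\omega_k(v_\sigma)=v_\sigma(h_k)$ for $k\ge1$. For these $k$, the form $\omega_k-dh_k$ is zero in $K^1$ by (a). Hence $d\omega_k$ is zero in $K^2$, and $d\omega_k(v_\sigma,v_\tau)=0$ by (b). Therefore
\[
d\omega(\tilde v_\sigma,\tilde v_\tau)=(\sigma-t)(\tau-t)\sum_{k\le0}d\omega_k(v_\sigma,v_\tau)\,\xi^{k-N}=O(t^{2-N}).
\]
The left hand side is a polynomial in $t$ and $N>2$, so it vanishes. The claim follows from (b).

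By Theorem \ref{vanishing}, $\omega=dw$ in $K^1$ for some $w\in A[t]$. By \eqref{eq:expand}, $v_\sigma(w_k)=v_\sigma(h_k)$ for $k\ge1$, that is, $h_k-w_k\in Q$. Since $w$ is a polynomial, Lemma \ref{conormal} gives $\sum_{k\ge1}w_k\,dc_k=0$. Thus $d\psi=\sum_{k\ge1}(h_k-w_k)\,dc_k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Let $g\in I$ be homogeneous of weight $n>0$, and assume that the elements of $I$ of smaller weight lie in $J$. Put $g_k=\partial g/\partial c_k$, and let $w\in A[t]$ be the polynomial part of $\sum_{k\ge1}\rho(g_k)\xi^{k-N}$.

Differentiating $\rho(g)=0$, we get $\sum\rho(g_k)\,dc_k=0$ on $P$. At a general point of $P$ we have $D=1$, so Lemma \ref{conormal} gives $w_k=\rho(g_k)$ for all $k\ge1$. By (c), $w\in W$. By Propositions \ref{W} and \ref{Q}, $w=\rho(E)$ for some $S$-linear combination $E$ of the $e_\alpha$, which we can take homogeneous of weight $n-N$.

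For $k\ge1$, the element $g_k-E_k$ lies in $I$ and has weight $n-k$, so it lies in $J$. On the other hand, \eqref{eq:puiseux} gives the following identity in $S((\xi^{-1}))\,d\xi$:
\[
qy\,dx-px\,dy=p\sum_{k\ge1}kc_k\,\xi^{N-k-1}\,d\xi.
\]
Together with the Euler identity, this yields
\[
pn\,g=p\sum_{k\ge1}kc_kg_k\equiv p\sum_{k\ge1}kc_kE_k=q\Res yE\,dx-p\Res xE\,dy\pmod J.
\]
Since $x=e_\sx$ and $y=e_\sy+c_q$, Lemma \ref{shuffle}(1) shows that $xE$ and $yE$ are $S$-linear combinations of the $e_\alpha$ modulo $J$. Both residues therefore lie in $J$, and so does $g$.
\end{proof}

This also completes the proof of Theorem \ref{main}.

\section{An expression for the number of equations}

We now count the generators of $I$, starting from the Hilbert series of $S/I\cong Q$.

\begin{proposition}\label{hilbert}
We have
\[
H_{S/I}=\kappa\sum_{j=0}^{p-1}\frac{z^{jq}(z^j-z^p)}{(z)_j}\equiv\frac{1-z^p-z^q}{(1-z^p)(1-z^q)}\,H_S\pmod{z^{pq+p+q}}.
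\]
\end{proposition}

\begin{proof}
Consider the sequence
\[
0\to H^0(L(1))\to W\oplus W\to W/Q\to0,
\]
where $f\mapsto(y'f,-x'f)$, and $(a,b)$ is sent to a primitive in $t$ of $ax'+by'$. The second map is well defined and surjective by Proposition \ref{W}. Its kernel consists of the pairs $(y'f,-x'f)$ with both entries in $W$. As in the proof of that proposition, this condition means that $(d+\eps)f=0$. So the sequence is exact, and
\[
H_Q=(1-z^p-z^q)H_W+z^{N-1}H_{H^0(L(1))}.
\]
Substituting the series of Theorem \ref{vanishing}, with $m=p-1$, gives the first formula.

Extending the sum to all $j\ge0$ only changes it by a multiple of $z^{(p+1)q+p}$. By Euler's identity $\sum_{j\ge0}z^{jn}/(z)_j=\prod_{k\ge n}(1-z^k)^{-1}$, the infinite sum equals $(1-z^p-z^q)\prod_{k\ge q}(1-z^k)^{-1}$. This gives the congruence.
\end{proof}

Let $\ell(a,b)$ be the dimension of the part of bidegree $(a,b)$ of the free Lie algebra on $\sx,\sy$, and let $\ell_n=\sum_{a+b=n}\ell(a,b)$. We recall two classical results (see \cite{Re}). By Ree's theorem, the span of the words of bidegree $(a,b)$, modulo shuffles of nonempty words, has dimension $\ell(a,b)$. By Witt's formula,
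\begin{equation}\label{eq:witt}
\prod_{a,b\ge1}(1-u^av^b)^{\ell(a,b)}=\frac{1-u-v}{(1-u)(1-v)}.
\end{equation}
Moreover, $\ell(a,b)=\binom{a+b}a/(a+b)$ if $a,b$ are coprime, $\ell_n=(2^n-2)/n$ if $n$ is prime, and $\ell_n\sim2^n/n$ in general. We put $\fm=(c_1,c_2,\dots)\subset S$.

\begin{proposition}\label{lie}
Let $n=ap+bq<pq+p+q$, with $a,b\ge1$. The part of weight $n$ of $I/\fm I$ has dimension $\ell(a,b)$.
\end{proposition}

\begin{proof}
The bound on $n$ ensures that $(a,b)$ is the only pair of positive integers with $n=ap+bq$. We have $r_\sx=r_\sy=0$, and the higher powers of a single letter are multiples of shuffles. By Theorem \ref{algebraic}, Lemma \ref{shuffle}(2) and Ree's theorem, $I$ has a system of generators with $\ell(a',b')$ elements of weight $a'p+b'q$ for each $a',b'\ge1$. List them as $g_1,g_2,\dots$, with weights $n_1\le n_2\le\cdots$.

Let $S_j=S/(g_1,\dots,g_j)$, and let $B_j$ be the annihilator of $g_j$ in $S_{j-1}$. Then $H_{S_j}=(1-z^{n_j})H_{S_{j-1}}+z^{n_j}H_{B_j}$, and hence
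\[
H_{S/I}=H_S\prod_j(1-z^{n_j})+\sum_jz^{n_j}H_{B_j}\prod_{k>j}(1-z^{n_k}).
\]
By Proposition \ref{hilbert} and \eqref{eq:witt}, the last sum is divisible by $z^{pq+p+q}$. Every nonzero summand has a positive lowest coefficient, so every summand is divisible by $z^{pq+p+q}$. If $n_j<pq+p+q$, it follows that $1\notin B_j$, that is, $g_j\notin(g_1,\dots,g_{j-1})$. Thus the generators of weight $n$ are linearly independent in $I/\fm I$.
\end{proof}

\begin{theorem}\label{count}
Let $C$ be the singularity $y^p=x^q$, with $2\le p<q$ coprime.
\begin{enumerate}
\item The ideal $I(\Delta)$ needs at least $\ell_{p+1}-p$ generators.
\item If $(p-2)(q-3)>6$, the ideal $\Pf_\delta$ is not radical.
\end{enumerate}
\end{theorem}

For $q=p+1$ we have $\mu=p(p-1)$, so the bound in (1) is exponential in $\sqrt\mu$. For $p\ge3$, the only pairs not covered by (2) are $(3,4)$, $(3,5)$, $(3,7)$, $(3,8)$ and $(4,5)$.

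\begin{proof}
The family over $(T_{p,q},0)$ is a deformation of $C$, so it is induced by a map $\pi\colon(T_{p,q},0)\to(\Lambda,0)$. In this family, $\gamma_1$ is homotopic to $\gamma_\infty$. By Theorems \ref{main} and \ref{algebraic} and Lemma \ref{infinity}, $\pi^*I(\Delta)$ generates $\bar I\cO_{T_{p,q},0}$. Since the generators of $I'$ have distinct weights, Proposition \ref{lie} gives
\begin{equation}\label{eq:bound}
\dim_\C(\bar I/\fm\bar I)_{ap+bq}\ge\ell(a,b)-1\qquad\text{if }ap+bq<pq+p+q.
\end{equation}
Adding these inequalities over the $p$ pairs of positive integers with $a+b=p+1$ proves (1).

For (2), recall that $\Omega(\chi,\chi')$ is the intersection pairing of $\nabla_\chi[y\,dx]$ and $\nabla_{\chi'}[y\,dx]$ on the smooth fibres, where $\nabla$ is the Gauss--Manin connection \cite{GV,CMS}. A vector field $\chi$ tangent to the discriminant lifts to the total space of the deformation \cite[Chapter 6]{Lo}. So $\nabla_\chi[y\,dx]$ is represented by a holomorphic form, namely the Lie derivative of $y\,dx$ along the lift. By Stokes' theorem, the pairing of two holomorphic forms $\omega,\omega'$ is $\pm\int_{\gamma_1}\omega\omega'$. Hence $\pi^*\Pf_\delta$ is generated by double integrals of holomorphic forms.

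All periods along $\gamma_1$ vanish. Therefore $\int_{\gamma_1}\omega\omega'$ is skew-symmetric, and it is zero if either form is exact. Expanding in Taylor series as in Lemma \ref{invariance}, we find that $\pi^*\Pf_\delta$ is contained in the ideal generated by the elements
\[
\Res\Big(\int x^{a-1}y^b\,dx\Big)\,x^{a'-1}y^{b'}\,dx\ \in\bar I,
\]
one for each unordered pair $\{(a,b),(a',b')\}$ with $a,b,a',b'\ge1$. Such an element is homogeneous of weight $(a+a')p+(b+b')q$.

If $\Pf_\delta$ were radical, it would equal $I(\Delta)$, and these elements would span $\bar I/\fm\bar I$. The hypothesis says that $4p+3q<pq+p+q$. So the pairs of weight $4p+3q$ are just the three pairs $\{(a,1),(4-a,2)\}$ with $1\le a\le3$. However, $\ell(4,3)=5$, and \eqref{eq:bound} shows that at least four generators are needed in this weight.
\end{proof}

We end by showing that the failure also reaches the larger Severi strata, and is not special to quasihomogeneous curves. We have not tried to optimise the constants.

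\begin{corollary}
The ideal $\Pf_{231}$ is not radical for any irreducible plane curve singularity of multiplicity at least $464$.
\end{corollary}

\begin{proof}
Let $f$ be an equation of the curve and let $g=y^{22}-x^{23}$. The germ $g$ has Milnor number $462$ and delta invariant $k=231$. It is $463$-determined, so $f+\epsilon g$ is right equivalent to $\epsilon g$ for $\epsilon\ne0$. By openness of versality, there are points $\lambda\in\Lambda$ arbitrarily close to $0$ such that the only singular point of $C_\lambda$ is isomorphic to $g=0$. At such a point, $D(k)$ is the $\delta$-constant stratum of a versal deformation of $g$. By Theorem \ref{count}(1), its ideal needs at least $\ell_{23}-22=364700$ generators.

Since $\lambda\in D(k)\setminus D(k+1)$, the matrix in \eqref{eq:pf} has rank $2\delta-2k$ at $\lambda$. Near $\lambda$, it is congruent to the direct sum of an invertible matrix and a skew-symmetric matrix of size $2k$, whose entries generate $\Pf_k$. This gives only $\binom{462}2=106491$ generators, so $\Pf_k$ is not radical at $\lambda$. The reduced points of a complex space form an open set, so $\Pf_k$ is not radical at $0$ either.
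\end{proof}

\end{document}
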